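\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\title[The Square Root Law for Real Linear Spaces]{The Square Root Law for Real Linear Spaces on Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sch}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Consider a random real complete intersection, cut out by equations of degree at least three, that contains finitely many linear spaces of a fixed dimension. We prove that, as the ambient dimension grows, the number of these spaces that are real concentrates at its mean. We also prove that this mean is the square root of the complex count, up to a factor polynomial in the dimension. This extends a theorem of Basu--Lerario--Lundberg--Peterson from lines to linear spaces of any dimension, and sharpens it for lines. Both results hold more generally for zero loci of homogeneous bundles on Grassmannians.
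\end{abstract}
\maketitle

\section{Introduction}

The number of $k$-planes on a general complex complete intersection, when it is finite, is a Chern number on a Grassmannian. Over the real numbers the answer depends on the equations, and much less is known. For lines on hypersurfaces there is a \emph{square root law}: on a logarithmic scale, both the topological lower bound and the average number of real lines are half the complex count \cite{FK1,OT,BLLP}. The problem of extending this law to linear spaces of higher dimension goes back to Finashin and Kharlamov \cite{FK2}, who treated $3$-planes. Topology alone cannot solve it, because signed counts give nothing when $k$ or the degree is even. Here we prove the square root law for random complete intersections, for every $k$ and in all degrees at least three.

Fix $r\geq 2$. Choose degrees $d_1,\dots,d_s\geq 3$ and set
\[
D_a=\binom{d_a+r-1}{r-1},\qquad D=\sum_a D_a,\qquad B=\prod_a d_a^{D_a}.
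\]
Let $X\subset\PP^{n+r-1}$ be defined by independent \emph{Kostlan forms} $f_1,\dots,f_s$. This means that the coefficients of $f_a$ are independent centred real Gaussians, and that the coefficient of $x^\alpha$ has variance $d_a!/\alpha!$. If $D=rn$ then $X$ almost surely contains a fixed finite number $N_\CC$ of complex $(r-1)$-planes. Let $N_\RR$ be the number of these that are real. We determine first the mean of $N_\RR$ and then its typical value. All estimates are uniform in $s$ and in the degrees.

\begin{theorem}[see Theorem~\ref{mean} for a more general result]\label{intro mean}
There is a constant $C$, depending only on $r$, such that if $D=rn$ and $n$ is large then
\[
n^{-C}\sqrt{N_\CC}\;\leq\;\EE N_\RR\;\leq\; n^{C}\sqrt{N_\CC}.
\]
\end{theorem}

\begin{theorem}[see Theorem~\ref{LLN}]\label{intro LLN}
If $D=rn$ and $n\to\infty$, then $N_\RR/\EE N_\RR\to 1$ in $L^1$, and hence in probability.
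\end{theorem}

\noindent We will also see that $N_\CC=n^{O(1)}B$, and $B\geq 3^{rn}$. Thus with probability tending to one
\[
N_\RR=n^{O(1)}\sqrt{N_\CC}=n^{O(1)}\prod_a d_a^{D_a/2},
\]
and in particular $\log N_\RR/\log N_\CC\to\frac12$ in probability. When $D>rn$, a general $X$ contains no $(r-1)$-plane even over $\CC$. The next result therefore says that the thresholds for the existence of real and complex planes coincide.

\begin{theorem}[see Theorem~\ref{existence}]\label{intro existence}
If $D\leq rn$ and $n\to\infty$, then the probability that $X$ contains a real $(r-1)$-plane tends to one.
\end{theorem}

The proofs pass from the Grassmannian to a torus twice. The Kac--Rice formula expresses $\EE N_\RR$ as the first absolute moment of a random determinant with dependent entries, and the difficulty is to bound this moment from below. We compute $N_\CC$ on the Abelian quotient $(\PP^{n+r-1})^r$. This bounds the second moment of the determinant from below, and a matching upper bound for the fourth moment then gives Theorem~\ref{intro mean}. For the other two theorems we estimate the variance of a smoothed count. This reduces to an integral over the $r$ principal angles between two subspaces, with one factor for each weight of the bundle.

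Our results concern most complete intersections, not all of them. In even degree no positive lower bound can hold for all $X$, since $X(\RR)$ may be empty. For odd degrees and odd-dimensional planes one can ask whether the signed count alone obeys the square root law. We do not settle that question.

\subsection*{Connection to Earlier Work}
The model for our results is the case $r=1$, where one counts the real solutions of a square system. There Kostlan \cite{Kostlan} and Shub--Smale \cite{SS} showed that $\EE N_\RR=\sqrt{N_\CC}$. Concentration in high dimension was proved by Wschebor \cite{Wschebor}, and in greater generality by Subag \cite{Subag}. Our second moment argument follows theirs in separating nearly orthogonal pairs from the others.

Finashin--Kharlamov \cite{FK1} and Okonek--Teleman \cite{OT} showed that a generic real hypersurface of degree $d$ with finitely many lines contains at least $d!!$ real lines. For $3$-planes in odd degree, Finashin--Kharlamov \cite{FK2} obtained a lower bound whose logarithm is asymptotic to $\frac12\log B$. They also bounded $N_\CC$ from above using the torus integral of \S\ref{complex}. The asymptotics of $N_\CC$ for lines are due to Zagier \cite{Zagier}.

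The closest work to ours is that of Basu, Lerario, Lundberg, and Peterson \cite{BLLP}. They applied the real and complex Kac--Rice formulas to lines on hypersurfaces, and proved that $\log\EE N_\RR/\log N_\CC\to\frac12$. Proposition~\ref{KR} is their formula in a more general setting. Even for lines, the logarithmic statement leaves room for an exponential error, and the bound $d!!$ is in fact exponentially smaller than the typical count: see Example~\ref{lines}.

\section{Grassmannians and Homogeneous Bundles}

\subsection{Notation}
The integer $r\geq2$ is fixed. Constants, including those implicit in $O(\cdot)$ and $o(\cdot)$, depend only on $r$. Limits are taken as $n\to\infty$, and $n$ is always assumed large. We write $n^{O(1)}$ for a quantity between $n^{-C}$ and $n^C$.

For a partition $\lambda$ of $d$, choose a self-adjoint primitive idempotent $\pi_\lambda\in\RR[S_d]$ of type $\lambda$. For a Euclidean space $W$, give $\Sch^\lambda W=\pi_\lambda W^{\otimes d}$ the induced inner product. A linear map $T$ acts on it by $T^{\otimes d}$. Fix partitions $\lambda_1,\dots,\lambda_s$ with at most $r$ rows, and set
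\[
\Sch=\bigoplus_a\Sch^{\lambda_a},\quad V=\Sch\RR^r,\quad d_a=|\lambda_a|,\quad D_a=\dim\Sch^{\lambda_a}\RR^r,\quad D=\sum_a D_a,\quad B=\prod_a d_a^{D_a}.
\]

\begin{assumption}
From now on, $D\leq rn$ and $3\leq d_a\leq rn$ for all $a$.
\end{assumption}

Let $\Gr$ be the Grassmannian of $r$-dimensional subspaces $\Lambda\subset\RR^{n+r}$, and let $P_\Lambda$ be the orthogonal projection onto $\Lambda$. A standard Gaussian vector $f\in\Sch\RR^{n+r}$ defines a section
\[
F(\Lambda)=\Sch(P_\Lambda)f\in\Sch\Lambda
\]
of the bundle $\Sch(S^\vee)$, where $S$ is the tautological subbundle. On the complex Grassmannian $\Gr_\CC$ this bundle is generated by sections of this form. So if $D=rn$, Bertini's theorem shows that $F$ almost surely has exactly
\[
N_\CC=\int_{\Gr_\CC}c_D\big(\Sch(S^\vee)\big)
\]
complex zeros, all non-degenerate. We write $N_\RR$ for the number of real zeros.

When $\lambda_a=(d_a)$, the $a$th component of $f$ is a Kostlan form, and $F(\Lambda)$ is given by restriction to $\Lambda$. This is the situation of the Introduction. There the condition $d_a\leq rn$ is automatic, because $D_a>d_a$.

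\subsection{Weights}
The space $V$ has an orthonormal basis of weight vectors for the diagonal matrices. Sums and products over $\mu$ will run over the corresponding $D$ weights $\mu\in\mathbb{Z}_{\geq0}^r$, with multiplicity. Write $p_\mu=\mu/|\mu|$; this is a probability vector.

\begin{lemma}\label{weights}\
\begin{enumerate}
\item $\sum_\mu p_{\mu,i}=D/r$ for each $i$.
\item The number $\kappa=\sum_\mu p_{\mu,i}\,p_{\mu,j}$ is the same for all $i\neq j$, and $\frac{D}{2r(r+1)}\leq\kappa\leq D$.
\item Let $D(j)$ be the number of weights supported in the first $j$ coordinates. Then $D(j)\leq jD/(r+1)$ for $1\leq j<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Sch=\Sch^\lambda$ with $|\lambda|=d$. Part (1) and the first claim of (2) follow from the $S_r$-symmetry of the weights, and the upper bound in (2) is clear.

Let $\Pi$ be the projection onto the $\lambda$-isotypic part of $(\CC^r)^{\otimes d}$, and let $\tau$ be the partial trace of $\Pi/\tr\Pi$ over the last $d-2$ factors. Since $\Pi$ commutes with $S_d$, the average of $\mu_1\mu_2$ over the weights is $d(d-1)\tr\big(\tau\,(e_{11}\otimes e_{22})\big)$. The operator $\tau$ is positive, has trace one, and commutes with $U(r)$. It is therefore a convex combination of the normalised projections onto the symmetric and the alternating tensors. For these the trace in question is $1/(r(r+1))$ and $1/(r(r-1))$ respectively. This gives the lower bound in (2).

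For (3), note that $D(j)=\dim\Sch^\lambda\RR^j$. This vanishes if $\lambda$ has more than $j$ rows. Otherwise the hook-content formula gives
\[
\frac{D(j)}{D}=\prod_{\square\in\lambda}\frac{j+c(\square)}{r+c(\square)},
\]
with all factors in $(0,1]$. The corner box contributes $j/r$, and an adjacent box contributes at most $r/(r+1)$.
\end{proof}

\subsection{The derivative of the section}\label{jets}
Given $\Lambda\in\Gr$, choose $g\in O(n+r)$ with $g\RR^r=\Lambda$. For $A\in\Hom(\RR^r,\RR^n)$, let $\iota_A(x)=g(x,Ax)$ and let $\Lambda_A$ be the image of $\iota_A$. We give $\Gr$ the invariant metric that agrees at $A=0$ with the Hilbert--Schmidt norm $|A|$. In this chart the volume form is $\det(1+A^TA)^{-(n+r)/2}\,dA$. The distance from $\Lambda$ to $\Lambda_A$ is the $\ell^2$-norm of the arctangents of the singular values of $A$. Set
\[
\Phi(A)=\Sch(\iota_A^T)f=\Sch(\iota_A^T)F(\Lambda_A)\in V,\qquad J=d\Phi(0).
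\]
Then $\Phi(A)=0$ if and only if $F(\Lambda_A)=0$. Changing $g$ multiplies $J$ on both sides by orthogonal maps, so $|\det J|$ is a function of $\Lambda$ when $D=rn$.

Use $g$ to identify $\RR^{n+r}$ with $\RR^r\oplus\RR^n$, and decompose by degree in the second summand:
\[
\Sch(\RR^r\oplus\RR^n)=V\oplus(U\otimes\RR^n)\oplus\cdots.
\]
Here $U$ is the part of $\Sch(\RR^r\oplus\RR e_0)$ of degree one in $e_0$. The first two components of $f$ are independent standard Gaussian vectors
\[
f_0=\Phi(0)\in V\qquad\text{and}\qquad Y=(Y_1,\dots,Y_n)\in U^n.
\]
Let $E_{ik}$ be the derivation induced by the matrix unit $e_k\mapsto e_i$. Then
\[
JA=\sum_{i,j}A_{ji}\,E_{i0}Y_j.
\]
On $V$ we have $E_{i0}E_{i0}^T=E_{i0}E_{0i}=E_{ii}$, and $\sum_iE_{ii}$ acts on the $a$th summand as $d_a$. Let $M_i\colon U\to V$ be equal to $d_a^{-1/2}E_{i0}$ on the $a$th summand. It follows that
\begin{equation}\label{frame}
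\sum_{i=1}^r M_iM_i^T=1_V.
\end{equation}
If $D=rn$, let $\delta(Y)$ be the determinant of the $D$ vectors $M_iY_j\in V$. Then $|\det J|=B^{1/2}|\delta(Y)|$.

\section{The Complex Count}\label{complex}

The Grassmannian $\Gr_\CC$ is a quotient of a space of matrices by $\mathrm{GL}_r$, and the corresponding quotient by the maximal torus is $(\PP^{n+r-1})^r$. We use the following case of the integration formula of Martin \cite{Martin}; see also Ellingsrud--Str\o mme \cite{ES}.

\begin{theorem}[Martin]\label{Martin}
Let $P$ be a symmetric polynomial in the Chern roots of $S^\vee$, and let $z_1,\dots,z_r$ be the hyperplane classes on $(\PP^{n+r-1})^r$. Then
\[
\int_{\Gr_\CC}P=\frac1{r!}\int_{(\PP^{n+r-1})^r}P(z)\prod_{i\neq j}(z_i-z_j).
\]
\end{theorem}

\begin{proposition}\label{NC}
There is a constant $\gamma>0$ such that, if $D=rn$, then
\[
N_\CC=(\gamma+o(1))\,\kappa^{-(r^2-1)/2}B.
\]
In particular $N_\CC=n^{O(1)}B$.
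\end{proposition}

\begin{proof}
Apply Theorem~\ref{Martin} to $P=\prod_\mu(\mu\cdot z)$, and extract the coefficient of $\prod_i z_i^{n+r-1}$ by integrating over the torus $z_j=e^{\mathrm{i}\theta_j}$. The integrand is invariant under simultaneous rotation, so we can set $\theta_r=0$. By Lemma~\ref{weights}(1) we obtain
\[
\frac{N_\CC}{B}=\frac{1}{r!\,(2\pi)^{r-1}}\int_{[-\pi,\pi]^{r-1}}G(\theta)\prod_{i<j}|z_i-z_j|^2\,d\theta,
\qquad
G(\theta)=\prod_\mu\Big(\sum_j p_{\mu,j}\,e^{\mathrm{i}(\theta_j-p_\mu\cdot\theta)}\Big).
\]
For a probability vector $p$ we have $|\sum_jp_jz_j|^2=1-2\sum_{i<j}p_ip_j(1-\cos(\theta_i-\theta_j))$. Hence
\[
|G(\theta)|\leq\exp\Big(-\kappa\sum_{i<j}\big(1-\cos(\theta_i-\theta_j)\big)\Big)\leq\exp\big(-2\kappa|\theta|^2/\pi^2\big).
\]
For small $\theta$, Taylor expansion gives
\[
\log G(\theta)=-\frac\kappa2\sum_{i<j}(\theta_i-\theta_j)^2+O(n|\theta|^3).
\]
By Lemma~\ref{weights}(2), $\kappa/n$ is bounded above and away from zero. Substitute $\theta=t/\sqrt\kappa$ and apply dominated convergence. This proves the claim with
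\[
\gamma=\frac{1}{r!\,(2\pi)^{r-1}}\int_{t_r=0}\;\prod_{i<j}(t_i-t_j)^2e^{-(t_i-t_j)^2/2}\,dt.\qedhere
\]
\end{proof}

\section{The Expected Number of Real Zeros}

In this section $D=rn$. Write $\delta=\delta(Y)$. Write $\delta_\CC$ for the same polynomial evaluated on independent complex Gaussians $\zeta$, normalised by $\EE|\zeta|^2=1$.

\begin{proposition}[cf.~\cite{BLLP}]\label{KR}
\[
\EE N_\RR=B^{1/2}\,\EE|\delta|\prod_{i=1}^r\frac{\Gamma(i/2)}{2^{n/2}\,\Gamma((n+i)/2)},
\qquad\qquad
N_\CC=B\;\EE|\delta_\CC|^2\prod_{i=1}^r\frac{\Gamma(i)}{\Gamma(n+i)}.
\]
\end{proposition}

\begin{proof}
The Kac--Rice formula \cite[Theorem~6.2]{AW} applies to a smooth Gaussian map $\Phi$ between spaces of equal dimension, if its values have non-degenerate distributions and its zeros are almost surely non-degenerate. It says that the expected density of zeros at $A$ is the density of $\Phi(A)$ at $0$, multiplied by the conditional mean of $|\det d\Phi(A)|$ given $\Phi(A)=0$.

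By invariance it suffices to evaluate this at the centre of the chart of \S\ref{jets}, where $\Phi(0)$ and $J$ are independent. The result is $(2\pi)^{-D/2}B^{1/2}\EE|\delta|$. The same computation for a complex Gaussian section on $\Gr_\CC$ gives $\pi^{-D}B\,\EE|\delta_\CC|^2$, and in that case the number of zeros is almost surely $N_\CC$. Now multiply by the volumes
\[
\vol\Gr=\pi^{D/2}\prod_{i=1}^r\frac{\Gamma(i/2)}{\Gamma((n+i)/2)},\qquad
\vol\Gr_\CC=\pi^{D}\prod_{i=1}^r\frac{\Gamma(i)}{\Gamma(n+i)}.\qedhere
\]
\end{proof}

Set $\Delta=|\delta|/(n!)^{r/2}$ and $\Delta_\CC=|\delta_\CC|/(n!)^{r/2}$. By Stirling's formula, Proposition~\ref{KR} gives
\begin{equation}\label{KR short}
\EE N_\RR=n^{O(1)}B^{1/2}\,\EE\Delta,\qquad\qquad N_\CC=n^{O(1)}B\;\EE\Delta_\CC^2.
\end{equation}

\begin{proposition}\label{moments}
There is a constant $C_0\geq1$ such that $\EE\Delta^4\leq n^{C_0}$ and $\EE\Delta\geq n^{-C_0}$.
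\end{proposition}

\begin{proof}
We reveal $Y_1,\dots,Y_n$ in turn. Let $T_j$ be the $D\times r$ matrix with columns $M_1Y_j,\dots,M_rY_j$, and put $k=n-j+1$. Let $P_j$ be an orthogonal projection of rank $rk$ that kills the columns of $T_1,\dots,T_{j-1}$, chosen measurably in $Y_1,\dots,Y_{j-1}$. Gram--Schmidt and the inequality of arithmetic and geometric means give
\[
\delta^2\leq\prod_{j=1}^n\det(T_j^TP_jT_j)\leq\prod_{j=1}^n(Q_j/r)^r,\qquad\text{where }Q_j=\sum_i|P_jM_iY_j|^2.
\]
Fix $Y_1,\dots,Y_{j-1}$. By \eqref{frame}, $Q_j$ is a non-negative quadratic form in $Y_j$ with trace $rk$ and eigenvalues at most $r$. Gaussian integration by parts in an eigenbasis gives
\[
\EE Q_j^{m+1}\leq(rk+2mr)\,\EE Q_j^m\qquad\text{for all integers $m\geq0$.}
\]
So the conditional mean of $(Q_j/r)^{2r}$ is at most $(k+4r)^{2r}$. Therefore
\[
\EE\Delta^4\leq\prod_{k=1}^n\Big(\frac{k+4r}{k}\Big)^{2r}=\binom{n+4r}{4r}^{2r}=n^{O(1)}.
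\]

Now write $\delta=\sum_{|\beta|=D}c_\beta Y^\beta$ in orthonormal coordinates. Then $\EE|\delta_\CC|^2=\sum_\beta c_\beta^2\,\beta!$. This is also the squared $L^2$-norm of the top-degree part of the Hermite expansion of $\delta$, so $\EE\Delta^2\geq\EE\Delta_\CC^2$. By \eqref{KR short} and Proposition~\ref{NC}, $\EE\Delta_\CC^2=n^{O(1)}$. H\"older's inequality
\[
\EE\Delta^2\leq(\EE\Delta)^{2/3}(\EE\Delta^4)^{1/3}
\]
now gives the lower bound for $\EE\Delta$.
\end{proof}

\begin{theorem}\label{mean}
If $D=rn$ then $\EE N_\RR=n^{O(1)}\sqrt{B}=n^{O(1)}\sqrt{N_\CC}$.
\end{theorem}

\begin{proof}
Proposition~\ref{moments} shows that $\EE\Delta=n^{O(1)}$. Apply \eqref{KR short} and Proposition~\ref{NC}.
\end{proof}

\section{Pairs of Subspaces}

\subsection{An integral over principal angles}
For $\Lambda,\Lambda'\in\Gr$, let $u_1\geq\dots\geq u_r$ be the squared cosines of the principal angles, and set $s_i=1-u_i$. If $\Lambda$ and $\Lambda'$ are independent and uniform, then $u$ has density
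\begin{equation}\label{Jacobi}
K_n\prod_i u_i^{-1/2}s_i^{(n-r-1)/2}\prod_{i<j}(u_i-u_j)
\end{equation}
by \cite{James}. Integrating over the region $u_{r+1-i}\in[(2i-1)/n,2i/n]$ shows that $K_n\leq n^C$.

We call the pair \emph{distant} if $u_1\leq n^{-9/10}$, and \emph{close} otherwise. For $0<t<1$ define
\[
R_t(u)=\prod_\mu(1-tu^\mu)^{-1/2},
\qquad\qquad
\ell(t)=\begin{cases}1&\text{if }D<rn,\\ 1+\log\frac1{1-t}&\text{if }D=rn.\end{cases}
\]

\begin{proposition}\label{close}
The integral of $R_t$ against the density \eqref{Jacobi}, over the set of close pairs, is at most $\ell(t)\exp(-n^{1/20})$.
\end{proposition}

\begin{proof}
We bound $\Psi=R_t\prod_is_i^{n/2}$ in three ways.

First, $u^\mu\leq\sum_ip_{\mu,i}u_i^{|\mu|}\leq\sum_ip_{\mu,i}u_i^2$. The function $-\log(1-x)$ is increasing and convex, so Lemma~\ref{weights}(1) gives $R_t\leq\prod_i(1-u_i^2)^{-n/2}$. Thus
\begin{equation}\label{one}
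\Psi\leq(1+u_1)^{-n/2}.
\end{equation}

Second, if $m$ is the largest index in the support of $\mu$, then $1-tu^\mu\geq s_m$. There are $D(m)-D(m-1)$ such weights, where $D(0)=0$ and $D(r)=D$. Put $e_m=mn-D(m)$. Lemma~\ref{weights}(3) gives $e_m\geq n/(r+1)$ for $1\leq m<r$. Hence
\begin{equation}\label{two}
\Psi^2\leq\prod_{m=1}^rs_m^{e_m-e_{m-1}}
=s_r^{e_r}\prod_{m<r}\Big(\frac{s_m}{s_{m+1}}\Big)^{e_m}
\leq s_r^{rn-D}\Big(\frac{s_1}{s_r}\Big)^{n/(r+1)}.
\end{equation}

Third, $1-tu^\mu\geq1-t$. Together with $\Psi\leq1$, this gives
\begin{equation}\label{three}
\Psi\leq\min\Big(1,\frac{s_r}{1-t}\Big)^{rn/2}.
\end{equation}

The geometric mean of the three bounds \eqref{one}--\eqref{three} for $\Psi$ yields
\[
\Psi\leq(1+u_1)^{-n/6}\Big(\frac{s_1}{s_r}\Big)^{n/(6r+6)}h(s_r),
\qquad\text{where }h(x)=x^{(rn-D)/6}\min\Big(1,\frac{x}{1-t}\Big).
\]
Since $u_i-u_j\leq s_r$, the remaining factors in \eqref{Jacobi} satisfy
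\[
\prod_is_i^{-(r+1)/2}\prod_{i<j}(u_i-u_j)\leq\Big(\frac{s_r}{s_1}\Big)^{r(r+1)/2}s_r^{-r}.
\]
For large $n$ the two powers of $s_1/s_r$ have product at most one. So the integral over close pairs is at most
\[
K_n\,(1+n^{-9/10})^{-n/6}\int\prod_iu_i^{-1/2}\;s_r^{-r}h(s_r)\,du.
\]
The region $s_r\geq\frac12$ contributes $O(1)$ to the last integral. On its complement every $u_i$ exceeds $\frac12$, and integrating out $s_1,\dots,s_{r-1}$ leaves
\[
O\Big(\int_0^1h(x)\,\frac{dx}x\Big)=O(\ell(t)).
\]
The result follows, because $(1+n^{-9/10})^{-n/6}\leq\exp(-n^{1/10}/7)$.
\end{proof}

\subsection{The variance of a smoothed count}
For $0<\eta\leq1$, let
\[
\varphi_\eta(v)=(2\pi\eta^2)^{-D/2}e^{-|v|^2/2\eta^2}.
\]
Let $w\geq0$ be a measurable function on $U^n$ that is invariant under $O(r)\times O(n)$. Evaluating it on the vector $Y$ of \S\ref{jets} gives a random function $w(\Lambda)$ on $\Gr$. Define
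\[
Z=\int_{\Gr}\varphi_\eta(F(\Lambda))\,w(\Lambda)\,d\Lambda.
\]
Since $f_0$ and $Y$ are independent,
\begin{equation}\label{EZ}
\EE Z=q_0\,\EE w\;\vol\Gr,\qquad\text{where }q_0=\big(2\pi(1+\eta^2)\big)^{-D/2}.
\end{equation}

We need Nelson's hypercontractive inequality \cite{Nelson} in the following form. Suppose that $Y$ and $Y'$ are standard Gaussian vectors, that they are jointly Gaussian, and that $\Cov(Y,Y')$ has operator norm at most $\rho\leq1$. Then
\begin{equation}\label{Nelson}
\EE\big[w(Y)w(Y')\big]\leq\|w\|_{1+\rho}^2.
\end{equation}

\begin{proposition}\label{variance}
Fix a constant $K$, and suppose that $0<\|w\|_\infty\leq n^K\EE w<\infty$. If $D=rn$, suppose also that $\eta\geq e^{-n^4}$. Then $\EE Z^2\leq(1+o(1))(\EE Z)^2$, uniformly in $w$ and $\eta$.
\end{proposition}

\begin{proof}
Fix $\Lambda$ and $\Lambda'$. Choose $g$ and $g'$ as in \S\ref{jets} such that $\langle ge_i,g'e_j\rangle=\sqrt{u_i}$ for $i=j\leq r$, and such that this pairing vanishes for distinct $i,j\leq r$. Let $(f_0,Y)$ and $(f_0',Y')$ be the corresponding components of $f$. In the weight basis, $\Cov(f_0,f_0')$ is diagonal with entries $u^{\mu/2}$.

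Let $\xi$ and $\xi'$ be obtained from $f_0$ and $f_0'$ by adding independent noise vectors with density $\varphi_\eta$. The density of $(\xi,\xi')$ at the origin is $q_0^2R_t(u)$, where $t=(1+\eta^2)^{-2}$. Therefore
\begin{equation}\label{pair}
\EE\big[\varphi_\eta(f_0)\varphi_\eta(f_0')\,w(Y)w(Y')\big]
=q_0^2\,R_t(u)\;\EE\big[w(Y)w(Y')\bigm|\xi=\xi'=0\big].
\end{equation}
By \eqref{EZ}, we must show that the average of \eqref{pair} over all pairs is at most $(1+o(1))q_0^2(\EE w)^2$.

We have $1-t\geq\eta^2/2$, so $\ell(t)=O(n^4)$. By Proposition~\ref{close}, the close pairs contribute at most
\[
n^{2K}\ell(t)\exp(-n^{1/20})\,q_0^2(\EE w)^2=o(1)\,q_0^2(\EE w)^2.
\]

Now take a distant pair, and put $c=\sqrt{u_1}=\|P_\Lambda P_{\Lambda'}\|\leq n^{-9/20}$. Then $R_t(u)\leq(1-c^6)^{-D/2}=1+o(1)$. In a summand of degree $d$, the vectors $f_0$ and $Y$ record the images of $f$ under the orthogonal projections
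\[
P_\Lambda^{\otimes d}\qquad\text{and}\qquad\sum_{m=1}^dP_\Lambda^{\otimes(m-1)}\otimes(1-P_\Lambda)\otimes P_\Lambda^{\otimes(d-m)}.
\]
Multiply these by the corresponding projections for $\Lambda'$. The products have norms at most $c^d$, $dc^{d-1}$ and $d^2c^{d-2}$. Since $d\geq3$ and $c\leq\frac12$, this gives
\[
\|\Cov(\xi,\xi')\|\leq c^3,\qquad\|\Cov(Y,\xi')\|,\ \|\Cov(Y',\xi)\|\leq3c^2,\qquad\|\Cov(Y,Y')\|\leq9c.
\]
Moreover $\Cov(Y,\xi)=\Cov(Y',\xi')=0$.

Let $\Sigma$ be the covariance of $(Y,Y')$, so that $\Sigma\geq\frac12$. Conditioned on $\xi=\xi'=0$, the vector $(Y,Y')$ is a centred Gaussian with covariance $\Sigma-\Sigma_1$. Here $\Sigma_1\geq0$ has rank at most $2D$ and norm at most $18c^4$. The ratio of the conditional density to the unconditional one is thus everywhere at most
\[
\Big(\frac{\det\Sigma}{\det(\Sigma-\Sigma_1)}\Big)^{1/2}\leq(1-36c^4)^{-D}=1+o(1),
\]
because $Dc^4\leq rn^{-4/5}$. Finally, apply \eqref{Nelson} with $\rho=9n^{-9/20}$. We have $\|w\|_{1+\rho}^{1+\rho}\leq\|w\|_\infty^\rho\,\EE w$, and so
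\[
\|w\|_{1+\rho}\leq n^{K\rho}\,\EE w=(1+o(1))\,\EE w.
\]
Hence \eqref{pair} is at most $(1+o(1))q_0^2(\EE w)^2$, uniformly over distant pairs.
\end{proof}

\section{Concentration}

Suppose that $D=rn$. We choose $w$ and $\eta$ so that $Z$ approximates the number of zeros. With $C_0$ as in Proposition~\ref{moments}, let $C_1=2C_0+1$ and set
\begin{equation}\label{choice}
w=|\det J|\cdot\mathbf{1}\{n^{-C_1}\leq\Delta\leq n^{C_1}\},\qquad\qquad\eta=e^{-n^4}.
\end{equation}
The values of $\Delta$ that we have discarded contribute at most $n^{-C_1}+n^{C_0-3C_1}=o(\EE\Delta)$ to its mean. Thus $\EE w=(1-o(1))\,\EE|\det J|$ and $\|w\|_\infty\leq2n^{C_0+C_1}\EE w$. Comparing \eqref{EZ} with the proof of Proposition~\ref{KR}, we find that $\EE Z=(1-o(1))\,\EE N_\RR$. Proposition~\ref{variance} and Chebyshev's inequality now give
\begin{equation}\label{Z concentrates}
Z/\EE N_\RR\longrightarrow1\quad\text{in probability.}
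\end{equation}
The comparison between $Z$ and $N_\RR$ is deterministic.

\begin{lemma}\label{deterministic}
With the choices \eqref{choice}, every $f$ with $|f|\leq e^{n^2}$ satisfies
\[
Z\leq(1+o(1))\,N_\RR+o(\EE Z).
\]
\end{lemma}

\begin{proof}
Put $L=e^{2n^2}$. Recall that $d_a\leq rn$, and that the $a$th component of $\Phi(A)$ is $(\iota_A^T)^{\otimes d_a}f_a$. So in each chart the first two derivatives of $\Phi$ on $\{|A|\leq1\}$ have norm at most $(rn)^22^{rn}|f|\leq L$. The same formula shows that $J$ is an $L$-Lipschitz function of $g$, for the operator norms. Consequently $|\det J|$ is a $DL^D$-Lipschitz function on $\Gr$, and
\[
\|J^{-1}\|\leq L^D/|\det J|.
\]
Note that $L^D=e^{2rn^3}$ is smaller than any fixed positive power of $1/\eta$.

The region where $|F(\Lambda)|>\eta^{1/2}$ contributes at most
\[
(2\pi\eta^2)^{-D/2}e^{-1/(2\eta)}\,\|w\|_\infty\vol\Gr=o(\EE Z)
\]
to $Z$. Consider instead a point $\Lambda$ with $w(\Lambda)\neq0$ and $|F(\Lambda)|\leq\eta^{1/2}$. There $|\det J|\geq(n!)^{r/2}n^{-C_1}\geq1$. In the chart centred at $\Lambda$, the map
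\[
A\longmapsto A-J^{-1}\Phi(A)
\]
moves the origin by at most $L^D\eta^{1/2}\leq\frac12\eta^{1/3}$. On the ball $\{|A|\leq\eta^{1/3}\}$ its derivative has norm at most $L^{D+1}\eta^{1/3}\leq\frac12$. It therefore has a fixed point in this ball. So $\Lambda$ lies within distance $\eta^{1/3}$ of a real zero $\Lambda_0$ of $F$. By the Lipschitz bound, the derivative $J_0$ at $\Lambda_0$ satisfies $|\det J_0|\geq\frac12$.

It remains to show that the ball of radius $\eta^{1/3}$ about such a zero contributes at most $1+o(1)$ to $Z$. In the chart centred at $\Lambda_0$, this ball lies in $\{|A|\leq2\eta^{1/3}\}$. There
\[
|\Phi(A)-J_0A|\leq L|A|^2\leq\eta^{1/4}|J_0A|
\qquad\text{and}\qquad
|\Phi(A)|\leq(1+|A|^2)^{rn/2}|F(\Lambda_A)|.
\]
It follows that $|F(\Lambda_A)|\geq(1-2\eta^{1/4})|J_0A|$. Also $w(\Lambda_A)\leq(1+\eta^{1/4})|\det J_0|$, and the volume form is at most $dA$. The contribution of the ball is therefore at most
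\[
(1+\eta^{1/4})\int_{\RR^D}\varphi_\eta\big((1-2\eta^{1/4})J_0A\big)\,|\det J_0|\,dA
=\frac{1+\eta^{1/4}}{(1-2\eta^{1/4})^{D}}=1+o(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{LLN}
If $D=rn$ then $\EE\,\big|N_\RR/\EE N_\RR-1\big|\to0$.
\end{theorem}

\begin{proof}
We have $\EE|f|^2=\dim\Sch\RR^{n+r}\leq rn\,(n+r)^{rn}$, so $|f|\leq e^{n^2}$ with probability tending to one. Put $\nu=N_\RR/\EE N_\RR$. By \eqref{Z concentrates} and Lemma~\ref{deterministic}, $(1-\nu)_+\to0$ in probability. This random variable is bounded, and $\EE\nu=1$. Hence
\[
\EE|\nu-1|=2\,\EE(1-\nu)_+\longrightarrow0.\qedhere
\]
\end{proof}

\begin{theorem}\label{existence}
If $D\leq rn$ then $F$ has a real zero with probability tending to one.
\end{theorem}

\begin{proof}
For $D=rn$ this follows from Theorem~\ref{LLN}. For $D<rn$, take $w=1$. By Proposition~\ref{variance}, the probability that $Z<\frac12\EE Z$ is $o(1)$, uniformly in $\eta$. Now fix $n$ and let $\eta\to0$ along a sequence. Then $\EE Z$ tends to a positive limit. If $F$ has no real zero then $Z\to0$, because $\Gr$ is compact. By Fatou's lemma, the probability that $F$ has no real zero is $o(1)$.
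\end{proof}

\section{Examples}

\begin{example}
We first check the normalisations on a cubic surface, where $r=n=2$ and $B=81$. Here $Y_1$ and $Y_2$ are binary quadrics, and $\delta$ is one third of their resultant, up to sign. In terms of the vector $m\in\RR^3$ of $2\times2$ minors of $(Y_1,Y_2)$, this resultant is $m_2^2-2m_1m_3$. The direction of $m$ is uniform and independent of its length.

Over $\RR$ we have $\EE|m|^2=6$, and the mean of $|m_2^2-2m_1m_3|$ on the unit sphere is $(2\sqrt2-1)/3$. Over $\CC$ we have $\EE|m|^4=72$, and the mean of $|m_2^2-2m_1m_3|^2$ on the unit sphere is $\frac12$. Proposition~\ref{KR} gives $N_\CC=27$ and $\EE N_\RR=6\sqrt2-3$, in agreement with \cite{BLLP}.
\end{example}

\begin{example}\label{lines}
Consider lines on a hypersurface of degree $d=2n-1$ in $\PP^{n+1}$. Then $B=d^{d+1}$, $\kappa=(d^2-1)/(6d)$ and $\gamma=(8\pi)^{-1/2}$. Proposition~\ref{NC} becomes Zagier's formula
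\[
N_\CC\sim\sqrt{27/\pi}\;d^{\,d-1/2}.
\]
By Theorems~\ref{intro mean} and~\ref{intro LLN}, most real hypersurfaces contain $d^{\,d/2+O(1)}$ real lines. The topological bound is $d!!=e^{-d/2}d^{\,d/2+O(1)}$. So the signed count detects only an exponentially small fraction of the real lines that are typically present.
\end{example}

\begin{example}
Consider $2$-planes on a hypersurface of degree $d$ prime to $3$, so that $r=3$ and $n=(d+1)(d+2)/6$. A maximal torus of $SO(3)$ fixes a non-zero vector of $V$. The rational Euler class of $\Sch(S^\vee)$ on the oriented Grassmannian therefore vanishes, and there is no non-zero signed count. Nevertheless, with probability tending to one the hypersurface contains
\[
d^{\,(d+1)(d+2)/4+O(1)}
\]
real $2$-planes.
\end{example}

\begin{example}
Take $r=4$, $s=n$, and $\lambda_a=(1,1,1)$ for all $a$. The zeros of $F$ are the four-dimensional subspaces of $\RR^{n+4}$ on which $n$ independent Gaussian alternating $3$-forms all vanish. Here $D=4n$ and $B=81^n$. There are $81^nn^{O(1)}$ such subspaces over $\CC$, and with probability tending to one $9^nn^{O(1)}$ of them are real.
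\end{example}

\end{document}
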